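\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\title{Cliques in three-dimensional dense point-line arrangements:\\ the full range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guth and Katz showed that $m$ points and $n$ lines in $\mathbb{R}^3$, no more than $\sqrt n$ of the lines being coplanar, have $O(m^{1/2}n^{3/4})$ incidences when $n^{1/2}\le m\le n^{3/2}$. Suk and Zeng proved that an arrangement attaining this bound up to a constant factor contains a $k$-clique in general position if $m\ll n$. We prove this in the whole range $n^{1/2}\ll m\ll n^{3/2}$, and we allow $o(m^{-1/2}n^{5/4})$ coplanar lines in place of $\sqrt n$. Both ends of the range and the number of coplanar lines are best possible.
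\end{abstract}

\section{Introduction}\label{sec_intro}

Let $P$ be a set of $m$ points and $L$ a set of $n$ lines in $\mathbb{R}^d$. We call $(P,L)$ a \textit{point-line arrangement} and write $I(P,L)$ for its set of \textit{incidences}, that is, the pairs $(p,\ell)\in P\times L$ with $p\in\ell$. Szemer\'edi and Trotter \cite{ST} proved the sharp bound $|I(P,L)|=O(m^{2/3}n^{2/3}+m+n)$ in the plane. The arrangements that attain it are only partly understood; see \cite{Sol,MS,BF,CSY}.

The first structural result concerns cliques. A \textit{$k$-clique} is a set of $k$ points of $P$, any two of which are joined by a line of $L$. It is in \textit{general position} if no $d+1$ of its points lie in a hyperplane. Solymosi \cite{Sol} showed that, for fixed $k$, a planar arrangement of $n$ points and $n$ lines with no $k$-clique in general position has $o(n^{4/3})$ incidences. Suk and Zhou \cite{SZhou} recently extended this to plane curves.

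In $\mathbb{R}^3$, Guth and Katz \cite{GK} (see also Theorem~12.1 in \cite{Guth}) proved that if no plane contains more than $B$ lines of $L$, then
\begin{equation}\label{guthkatz}
|I(P,L)|=O\left(m^{1/2}n^{3/4}+B^{1/3}m^{2/3}n^{1/3}+m+n\right).
\end{equation}
For $B=\sqrt n$ and $n^{1/2}\le m\le n^{3/2}$, the bound is $O(m^{1/2}n^{3/4})$ and is attained by lattice arrangements. Suk and Zeng \cite{SZ} obtained an analog of Solymosi's theorem in the lower part of this range.

\begin{theorem}[Suk--Zeng]\label{sukzeng}
Given $k\ge4$ and $c>0$, there is $\delta>0$ with the following property. An arrangement in $\mathbb{R}^3$ with $\delta^{-1}n^{1/2}\le m\le\delta n$, more than $cm^{1/2}n^{3/4}$ incidences, and at most $\sqrt n$ lines in any plane has a $k$-clique in general position.
\end{theorem}

\noindent In \cite{SZ} the lower limit is written as $m\ge n^{1/2}$, but Theorem~\ref{sharp}(i) below shows that a large constant factor is needed. A more general result in \cite{SZ} allows $\delta m^{-1}n^{3/2}$ coplanar lines for $m\le n$ and finds $\Omega((m^{-1/2}n^{3/4})^k)$ cliques. Suk and Zeng attribute the restriction $m\ll n$ to a technical obstacle. It excludes even the case of $n$ points and $n$ lines with $\sqrt n$ lines in a plane.

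We remove this restriction, and we also weaken the hypothesis on planes.

\begin{theorem}\label{main1}
Given $k\ge4$ and $c>0$, there is $\delta>0$ with the following property. Suppose that an arrangement $(P,L)$ of $m$ points and $n$ lines in $\mathbb{R}^3$ satisfies
\[
\delta^{-1}n^{1/2}\le m\le\delta n^{3/2}\qquad\text{and}\qquad |I(P,L)|>cm^{1/2}n^{3/4},
\]
and that every plane contains at most $\max\{\sqrt n,\ \delta m^{-1/2}n^{5/4}\}$ lines of $L$. Then $(P,L)$ has a $k$-clique in general position. In fact it has $\Omega_{k,c}\big(m\,(m^{-1/2}n^{3/4})^{k-1}\big)$ of them.
\end{theorem}

\noindent The conditions on $m$ and on planes say only that the first term in \eqref{guthkatz} is much larger than the other three. The number of cliques exceeds that in \cite{SZ} by a factor of $m^{3/2}n^{-3/4}$. The result also takes the form of an incidence bound that holds for all $m$, $n$ and $B$.

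\begin{theorem}\label{main2}
Given $k\ge4$ and $\epsilon>0$, there is $C=C(k,\epsilon)$ such that every arrangement of $m$ points and $n$ lines in $\mathbb{R}^3$ with at most $B$ lines in any plane and no $k$-clique in general position satisfies
\[
|I(P,L)|\le \epsilon\, m^{1/2}n^{3/4}+C\left(B^{1/3}m^{2/3}n^{1/3}+m\right)+(k-1)n.
\]
\end{theorem}

The following examples show that these statements are sharp.

\begin{theorem}\label{sharp}
Let $k\ge4$. There are arrangements in $\mathbb{R}^3$ of each of the following kinds, with $n$ arbitrarily large and with no $k$-clique in general position.
\begin{enumerate}
\item[(i)] $m=4(k-1)^2n^{1/2}$, at most $\sqrt n$ lines are coplanar, and $|I(P,L)|=(k-1)n=\frac12m^{1/2}n^{3/4}$.
\item[(ii)] For any fixed prime $p\ge5$: $m=4p^{-5/2}n^{3/2}$, at most $2p^{-1/2}\sqrt n$ lines are coplanar, and $|I(P,L)|=\frac12p^{-1/4}m^{1/2}n^{3/4}$.
\item[(iii)] For any positive integers $h$ and $s$: $m=2hs^3$, $n=h^2s^2$, at most $\sqrt2\,m^{-1/2}n^{5/4}$ lines are coplanar, and $|I(P,L)|=2^{-1/2}m^{1/2}n^{3/4}$.
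\end{enumerate}
\end{theorem}

\noindent By (i) and (ii), neither end of the range in Theorem~\ref{main1} can be extended. By (iii), the bound on coplanar lines has the right order throughout the range. Example (i) also shows that the coefficient $k-1$ in Theorem~\ref{main2} cannot be lowered, since there the term multiplied by $C$ is $O(n^{5/6})$.

Let $P_t(L)$ be the set of points lying on at least $t$ lines of $L$. When at most $\sqrt n$ lines are coplanar, Guth and Katz \cite{GK} proved that $|P_t(L)|=O(n^{3/2}/t^2)$ for $3\le t\le\sqrt n$. For arrangements with no $k$-clique in general position, Suk and Zeng improved this to $o(n^{3/2}/t^2)$ when $n^{1/4}\ll t\ll n^{1/2}$. We obtain the same improvement for $1\ll t\ll n^{1/2}$.

\begin{theorem}\label{main3}
Given $k\ge4$ and $\epsilon>0$, there is $t_0$ with the following property. Let $L$ be a set of $n$ lines in $\mathbb{R}^3$ with at most $\sqrt n$ in any plane, and let $t_0\le t\le\sqrt n/t_0$. If $(P_t(L),L)$ has no $k$-clique in general position, then $|P_t(L)|\le\epsilon n^{3/2}/t^2$.
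\end{theorem}

Following \cite{Sol,SZ}, we cut space into cells in which the arrangement is dense and look for cliques inside the cells. This can fail in a cell where a positive fraction of the lines are coplanar. For $m\ll n$ a dense cell has far more than $\sqrt n$ lines, so no such cell exists, but for larger $m$ they may exist. The new step is to bound their number. Each of them contains many points where two lines cross, and different cells contain different points. If most cells were of this kind, we would contradict the Guth--Katz bound on two-rich points. The use of crossings to bound incidences goes back to Sz\'ekely \cite{Sze}.

Section~\ref{sec_pre} collects the tools we need. Theorems~\ref{main1}, \ref{main2} and \ref{main3} are proved in Section~\ref{sec_upper}, and the examples are given in Section~\ref{sec_lower}. Section~\ref{sec_remark} contains a further consequence and two questions that we could not settle. We write $[N]=\{1,\dots,N\}$.

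\section{Preliminaries}\label{sec_pre}

We use the graph removal lemma \cite{EFR} in the following form; see Section~2.6 in \cite{Zhao}.

\begin{lemma}\label{removal}
Given $k\ge3$ and $\alpha>0$, there is $0<\rho\le1$ such that every graph with at most $N$ vertices and at least $\alpha N^2$ edge-disjoint copies of $K_k$ has at least $\rho N^k$ copies of $K_k$.
\end{lemma}

Next is the polynomial partitioning theorem of Guth and Katz \cite{GK}; see Theorem~10.3 in \cite{Guth}. We include the trivial case $D=0$, in which $f=1$.

\begin{lemma}\label{polypar}
Let $P$ be a set of $m$ points in $\mathbb{R}^3$ and let $D\ge0$ be an integer. There is a nonzero polynomial $f$ of degree at most $D$ whose zero set $Z(f)$ has as its complement $O((D+1)^3)$ disjoint open sets, called \textit{cells}, with $O(m/(D+1)^3)$ points of $P$ in each.
\end{lemma}

Incidences on $Z(f)$ are controlled by an estimate from the proof of \eqref{guthkatz}, recorded as Proposition~2.4 in \cite{SZ}; see also Chapter~12 in \cite{Guth}.

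\begin{lemma}\label{surface}
Let $(P,L)$ be an arrangement of $m$ points and $n$ lines in $\mathbb{R}^3$ with at most $B$ lines in any plane, and let $f\neq0$ have degree at most $D$. Then
\[
|I(P\cap Z(f),L)|=O\left(Dn+B^{1/3}m^{2/3}n^{1/3}+D^{2/3}B^{1/3}m^{2/3}+m+D^{3/2}m^{1/2}+D^2\right).
\]
\end{lemma}

\noindent If $D\le\sqrt n$, then $D^{2/3}\le n^{1/3}$, $D^2\le Dn$, and $D^{3/2}m^{1/2}\le D^3+m\le Dn+m$. In that case
\begin{equation}\label{eq_surface}
|I(P\cap Z(f),L)|=O\left(Dn+B^{1/3}m^{2/3}n^{1/3}+m\right).
\end{equation}

We need a crossing lemma that counts crossing points without multiplicity. The following is the straight-line case of a theorem of Ackerman and Pinchasi \cite{AP}, which sharpens a bound of Pach and T\'oth \cite{PT}.

\begin{lemma}\label{crossing}
There is an absolute constant $a>0$ with the following property. If a simple graph with at most $N$ vertices and $e\ge4N$ edges is drawn in the plane with straight edges, none passing through a vertex, then the drawing has at least $ae^3/N^2$ distinct crossing points.
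\end{lemma}

A \textit{regulus} is a hyperboloid of one sheet or a hyperbolic paraboloid. It is a quadric containing no plane. Hence a line not contained in it meets it in at most two points, and at most two of its lines lie in any given plane. The next result is Theorem~2.10 in \cite{GK}; see also \cite{Kol}.

\begin{lemma}\label{tworich}
If $L$ is a set of at most $n$ lines in $\mathbb{R}^3$ with at most $\sqrt n$ in any plane or regulus, then $|P_2(L)|=O(n^{3/2})$.
\end{lemma}

Our theorems make no assumption about reguli. The standard device of removing rich surfaces one at a time gives a substitute that suffices.

\begin{proposition}\label{exceptional}
Let $L$ be a set of $n$ lines in $\mathbb{R}^3$ with at most $B$ in any plane. There is a set $X$ of $O(n^{3/2}+nB)$ points such that, for any $e$ lines of $L$ in a common plane, at most $e/2$ of their intersection points lie outside $X$.
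\end{proposition}

\begin{proof}
As long as some plane or regulus contains more than $\sqrt n$ of the remaining lines, choose one and remove the remaining lines that it contains. Let $S_1,\dots,S_h$ be the chosen surfaces and $L_1,\dots,L_h$ the removed sets, and let $L_0$ be the set of lines left at the end. Then $h\le\sqrt n$. Let $X$ consist of
\begin{enumerate}
\item[(a)] the points of $P_2(L_0)$;
\item[(b)] the points of $\ell\cap S_i$, for all $i$ and all $\ell\in L$ with $\ell\not\subset S_i$;
\item[(c)] the points of $P_2(L_i)$, for all $i\ge1$ such that $S_i$ is a plane.
\end{enumerate}
There are $O(n^{3/2})$ points of type (a) by Lemma~\ref{tworich}, and at most $2nh\le2n^{3/2}$ of type (b). There are at most $\sum_i B|L_i|\le nB$ of type (c).

Suppose that $\ell,\ell'\in L$ meet at a point outside $X$. By (a), at least one of them lies in a chosen surface. Let $S_i$ be the first such surface. By (b) it contains both lines, so $\ell,\ell'\in L_i$. By (c) it is a regulus, so any plane contains at most two lines of $L_i$. The sets $L_i$ are disjoint. Therefore, among the lines in a given plane, the pairs that meet outside $X$ form a matching.
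\end{proof}

\section{Proofs of Theorems~\ref{main1}, \ref{main2} and \ref{main3}}\label{sec_upper}

All three theorems follow from a statement about arbitrary sets of incidences. We say that a set $J\subset I(P,L)$ \textit{supports} a clique if, for any two points $p,q$ of the clique and the line $\ell$ through them, both $(p,\ell)$ and $(q,\ell)$ belong to $J$.

\begin{theorem}\label{main}
Given $k\ge4$ and $\epsilon>0$, there are $C,\eta>0$ with the following property. Let $(P,L)$ be an arrangement of $m$ points and $n$ lines in $\mathbb{R}^3$ with at most $B$ lines in any plane. If $J\subset I(P,L)$ and
\begin{equation}\label{eq_hyp}
|J|>\epsilon\, m^{1/2}n^{3/4}+C\left(B^{1/3}m^{2/3}n^{1/3}+m\right)+(k-1)n,
\end{equation}
then $J$ supports at least $\eta\, m\,(m^{-1/2}n^{3/4})^{k-1}$ $k$-cliques in general position.
\end{theorem}

\begin{proof}
We may assume $\epsilon\le1$. Put $r=m^{-1/2}n^{3/4}$ and $s=m^{1/2}n^{-1/4}$. In an extremal arrangement these are, up to constant factors, the average number of lines through a point and of points on a line. We have
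\begin{equation}\label{eq_rs}
m=rs^3,\qquad n=r^2s^2,\qquad m^{1/2}n^{3/4}=mr=ns,\qquad B^{1/3}m^{2/3}n^{1/3}=\Big(\frac{B}{r^2s}\Big)^{1/3}mr.
\end{equation}
Let $E=B^{1/3}m^{2/3}n^{1/3}+m$, and let $A\ge1$ be an absolute constant that is valid in \eqref{guthkatz}, Lemma~\ref{polypar} and \eqref{eq_surface}. Set $\delta=4A/(\epsilon C)$. We choose $C$ last, so $\delta\le1$ may be taken as small as we like. Implicit constants below depend on $k$ and $\epsilon$ but not on $C$.

We begin by bounding the parameters. Two points lie on at most one line, so
\[
\epsilon mr<|J|-n\le\sum_{\ell\in L}\binom{|\ell\cap P|}{2}\le m^2 .
\]
Thus $s^3=m/r>\epsilon$, which gives $s>\epsilon$ and $n\le mr/\epsilon$. By \eqref{eq_hyp} and \eqref{guthkatz}, we have $CE<A(mr+n+E)$. Since $C\ge2A$, it follows that $E\le\delta mr$. In view of \eqref{eq_rs},
\begin{equation}\label{eq_param}
s>\epsilon,\qquad r\ge1/\delta,\qquad B\le\delta r^2s.
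\end{equation}

Next we partition space. Let
\[
\gamma=\frac{\epsilon}{2(A+k)},\qquad D=\lfloor\gamma s\rfloor,\qquad N=\lceil Ar/\gamma^3\rceil,
\]
so that $D\le s\le\sqrt n$ and $r\le N=O(r)$. Take $f$ from Lemma~\ref{polypar}. Since $\gamma s<D+1\le2s/\epsilon$, there are $O(s^3)$ cells, and each contains at most $Am/(\gamma s)^3\le N$ points of $P$.

A line $\ell\in L$ not contained in $Z(f)$ is cut by $Z(f)$ into at most $D+1$ open intervals, each lying in a single cell. In each interval, split the points $p$ with $(p,\ell)\in J$ into disjoint $k$-sets, leaving at most $k-1$ points over. We call these $k$-sets the \textit{blocks} of $\ell$. By \eqref{eq_surface} and \eqref{eq_hyp}, the number of incidences of $J$ that are used in blocks is at least
\[
|J|-A(Dn+E)-(k-1)(D+1)n\ \ge\ \epsilon mr-(A+k)Dn\ \ge\ \epsilon mr/2,
\]
where we used $C\ge A$ and $Dn\le\gamma mr$. Hence there are at least $\epsilon mr/(2k)$ blocks.

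For a cell $U$, let $b_{U,\ell}$ be the number of blocks of $\ell$ in $U$, and let $L_U$ be the set of lines with $b_{U,\ell}\ge1$. Since $b^2\le\binom{kb}{2}$ for every integer $b\ge0$,
\[
|L_U|\le\sum_{\ell}b_{U,\ell}^2\le\sum_\ell\binom{|\ell\cap P\cap U|}{2}\le|P\cap U|^2 .
\]
In particular $|L_U|\le N^2$ and $\sum_{U,\ell}b_{U,\ell}^2\le Nm$. The Cauchy--Schwarz inequality now gives
\[
\sum_U|L_U|\ge\frac{(\epsilon mr/2k)^2}{Nm}=\Omega(s^3N^2).
\]
There are $O(s^3)$ terms in this sum, each at most $N^2$. So there is $\alpha=\alpha(k,\epsilon)>0$ such that at least $\alpha s^3$ cells satisfy $|L_U|\ge\alpha N^2$. We call these cells \textit{dense}.

Let $\rho$ be given by Lemma~\ref{removal} for $k$ and $\alpha$, and put $\beta=(\rho/4k)^2$. We call a cell $U$ \textit{flat} if some plane contains at least $\beta N^2$ lines of $L_U$. The following claim plays the role of the same-type argument in \cite{SZ}.

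\begin{claim}\label{claim_cliques}
A dense cell that is not flat contains at least $\rho N^k/2$ $k$-cliques that are in general position and supported by $J$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim_cliques}]
Let $U$ be such a cell. For each $\ell\in L_U$ choose one block $\tau_\ell$ of $\ell$ in $U$. Let $G$ be the graph on $P\cap U$ in which two points are adjacent if they belong to a common $\tau_\ell$. Every clique of $G$ is supported by $J$. Distinct lines share at most one point, so the sets $\tau_\ell$ span edge-disjoint copies of $K_k$. By Lemma~\ref{removal}, $G$ has at least $\rho N^k$ copies of $K_k$. We bound the number of those that are not in general position.

Let $u$ be the largest number of coplanar lines in $L_U$, so that $1\le u<\beta N^2$. Any plane contains at most $k^2u$ edges of $G$. If a triangle of $G$ has collinear vertices, then its three edges lie on the same line $\ell$, and so its vertices belong to $\tau_\ell$. There are therefore at most $kN^2$ such triangles.

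Now consider the copies of $K_4$ whose vertices are coplanar with no three collinear. Fix a vertex $x$. For each plane $\pi$ through $x$, let $G_\pi$ consist of the edges $yz$ of $G$ such that $x,y,z$ span $\pi$. These graphs are edge-disjoint. Each copy under consideration that contains $x$ corresponds to a triangle in some $G_\pi$. A graph with $e$ edges has at most $e^{3/2}$ triangles, so the number of such copies containing $x$ is at most
\[
\sum_\pi |E(G_\pi)|^{3/2}\le k\sqrt u\,\sum_\pi|E(G_\pi)|\le k\sqrt u\,N^2 .
\]
Summing over $x$, there are at most $k\sqrt u\,N^3$ such copies in all.

A copy of $K_k$ that is not in general position contains a collinear triangle or one of these copies of $K_4$. Their number is thus at most
\[
kN^2\cdot N^{k-3}+k\sqrt u\,N^3\cdot N^{k-4}\le2k\sqrt u\,N^{k-1}\le2k\sqrt\beta\,N^k=\rho N^k/2 .\qedhere
\]
\end{proof}

It remains to show that few cells are flat.

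\begin{claim}\label{claim_flat}
If $\delta$ is small enough in terms of $\beta$, then the number of flat cells is $O(\delta s^3)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim_flat}]
Since $N\ge r\ge1/\delta$, we may assume that $\beta N\ge4$ and $a\beta^2N^2\ge1$, where $a$ is the constant in Lemma~\ref{crossing}. Apply Proposition~\ref{exceptional} once to the whole set $L$. By \eqref{eq_rs} and \eqref{eq_param}, the resulting set $X$ satisfies
\begin{equation}\label{eq_X}
|X|=O(n^{3/2}+nB)=O(r^3s^3+\delta r^4s^3)=O(\delta r^4s^3).
\end{equation}

Let $U$ be a flat cell, and let $\pi$ be a plane containing $e\ge\beta N^2\ge 4N$ lines of $L_U$. Each of these lines has a block, and hence at least two points of $P$, in an interval contained in $U$. On each line choose two consecutive points of $P$ in such an interval, and draw the segment between them. We obtain $e$ segments in $\pi\cap U$. They lie on distinct lines, have their endpoints in $P\cap U$, and have no point of $P$ in their interiors.

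By Lemma~\ref{crossing}, these segments have at least $ae^3/N^2$ distinct crossing points. All of these points lie in $U$, because the segments do. By Proposition~\ref{exceptional}, at most $e/2$ of them lie outside $X$. Since $ae^2/N^2\ge a\beta^2N^2\ge1$, we get
\[
|X\cap U|\ge\frac{ae^3}{N^2}-\frac e2\ge\frac{ae^3}{2N^2}\ge\frac{a\beta^3}{2}\,r^4 .
\]
The cells are disjoint, so the claim follows from \eqref{eq_X}.
\end{proof}

The constants $\gamma,\alpha,\rho,\beta$ depend only on $k$ and $\epsilon$. We may therefore choose $C$ so large that Claim~\ref{claim_flat} applies and leaves at most $\alpha s^3/2$ flat cells. At least $\alpha s^3/2$ dense cells are then not flat. By Claim~\ref{claim_cliques}, together they contain at least
\[
\frac{\alpha\rho}{4}\,s^3N^k\ge\frac{\alpha\rho}{4}\,mr^{k-1}
\]
distinct $k$-cliques in general position supported by $J$. This proves the theorem with $\eta=\alpha\rho/4$.
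\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $C$ be given by Theorem~\ref{main} for $\epsilon=c/2$, and let $r,s$ be as in \eqref{eq_rs}. Suppose that $\delta\le1$. The condition on $m$ says that $r,s\ge\delta^{-1/2}$. We may take $B=\max\{rs,\delta r^2s\}\le\delta^{1/2}r^2s$. Then
\[
C\left(B^{1/3}m^{2/3}n^{1/3}+m\right)+(k-1)n\le\left(C\delta^{1/6}+C\delta^{1/2}+k\delta^{1/2}\right)mr ,
\]
which is at most $cmr/2$ when $\delta$ is small. So $J=I(P,L)$ satisfies \eqref{eq_hyp}, and Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
This is the contrapositive of Theorem~\ref{main} with $J=I(P,L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $m=|P_t(L)|$, and let $C$ be given by Theorem~\ref{main2} with $\sqrt\epsilon/6$ in place of $\epsilon$. The arrangement $(P_t(L),L)$ has at least $tm$ incidences. If $t_0\ge2C$, then Theorem~\ref{main2} with $B=\sqrt n$ gives
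\[
\frac{tm}{2}\le\frac{\sqrt\epsilon}{6}\,m^{1/2}n^{3/4}+Cm^{2/3}n^{1/2}+kn .
\]
One of the three terms on the right is at least $tm/6$. Hence
\[
m\le\max\left\{\frac{\epsilon n^{3/2}}{t^2},\ \frac{(6C)^3n^{3/2}}{t^3},\ \frac{6kn}{t}\right\}.
\]
For $t_0\le t\le\sqrt n/t_0$, the first entry is the largest once $t_0\ge\max\{(6C)^3,6k\}/\epsilon$.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}\label{sec_lower}

We start from the lattice arrangement used in \cite{SZ} and restrict its directions. For positive integers $h,s$ and a set $\Theta\subset[h]^2$, let $\mathcal A(h,s,\Theta)=(P,L)$, where
\begin{align*}
P&=[s]\times[2hs]\times[2hs],\\
L&=\left\{\{(x,\ a_1x+b_1,\ a_2x+b_2):x\in\mathbb{R}\}\ :\ (a_1,a_2)\in\Theta,\ (b_1,b_2)\in[hs]^2\right\}.
\end{align*}
Every line contains exactly $s$ points of $P$, so
\[
m=4h^2s^3,\qquad n=|\Theta|h^2s^2,\qquad |I(P,L)|=sn .
\]
The plane $\lambda_0+\lambda_1x+\lambda_2y+\lambda_3z=0$ contains the line with parameters $a_1,a_2,b_1,b_2$ exactly when
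\begin{equation}\label{eq_plane}
\lambda_1+\lambda_2a_1+\lambda_3a_2=0\qquad\text{and}\qquad\lambda_0+\lambda_2b_1+\lambda_3b_2=0 .
\end{equation}
This forces $(\lambda_2,\lambda_3)\ne(0,0)$, so it confines each of $(a_1,a_2)$ and $(b_1,b_2)$ to a line. Consequently, if at most $w$ points of $\Theta$ are collinear, then at most $whs$ lines of $L$ are coplanar.

\begin{proof}[Proof of Theorem~\ref{sharp}]
(i) Take $\mathcal A(h,k-1,[h]^2)$ with $h$ large. Then $\sqrt n=(k-1)h^2$ and $m=4(k-1)^2\sqrt n$. There are $(k-1)n$ incidences, and at most $(k-1)h^2=\sqrt n$ lines are coplanar. The points of a clique have distinct $x$-coordinates, and only $k-1$ values are available. So there is no $k$-clique at all.

(ii) Let $\Theta=\{(a_1,a_2)\in[p]^2:a_2\equiv a_1^2\pmod p\}$, which is Erd\H os's construction for the no-three-in-line problem (see \cite{Roth}). Three distinct points of $\Theta$ are not collinear, since their determinant is a nonzero Vandermonde determinant modulo $p$. Take $\mathcal A(p,s,\Theta)$ with $s$ large. Then
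\begin{equation}\label{eq_parabola}
m=4p^2s^3,\qquad n=p^3s^2,\qquad |I(P,L)|=p^3s^3,
\end{equation}
and at most $2ps$ lines are coplanar. These are the stated values. The sides of a noncollinear $3$-clique would be three coplanar lines with distinct directions, and by \eqref{eq_plane} they would give three collinear points of $\Theta$. So every clique is collinear.

(iii) Let $P=[s]\times[2hs]\times[s]$, and let $L$ consist of the lines $y=a_1x+b_1$, $z=b_2$ with $a_1\in[h]$, $b_1\in[hs]$ and $b_2\in[s]$. Then $m=2hs^3$ and $n=h^2s^2$, and there are $h^2s^3=2^{-1/2}m^{1/2}n^{3/4}$ incidences. A horizontal plane contains at most $h^2s=\sqrt2\,m^{-1/2}n^{5/4}$ lines. Any other plane contains at most one line at each height, and so at most $s$ lines. All lines are horizontal, so every clique lies in a horizontal plane.
\end{proof}

\section{Remarks}\label{sec_remark}

\noindent 1. Theorem~\ref{main} shows that cliques occur almost everywhere in an extremal arrangement. Let $J$ be the set of incidences $(p,\ell)$ such that no $k$-clique in general position contains both $p$ and a second point of $\ell$. Then $J$ supports no such clique, so $|J|$ obeys the bound in Theorem~\ref{main2}. Thus, if $n^{1/2}=o(m)$, $m=o(n^{3/2})$ and $B=o(m^{-1/2}n^{5/4})$, all but $o(m^{1/2}n^{3/4})$ incidences belong to a $k$-clique in general position.

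\medskip

\noindent 2. The constant $C(k,\epsilon)$ must grow as $\epsilon\to0$. Applying Theorem~\ref{main2} to \eqref{eq_parabola} with $B=2ps$, $\epsilon=p^{-1/4}/4$ and $s\to\infty$ gives $C=\Omega(p^{1/3})=\Omega(\epsilon^{-4/3})$. Our upper bound on $C$ comes from the removal lemma and is enormous. In particular, for $m=n$ and $B=\sqrt n$ we obtain $o(n^{5/4})$ incidences, but we could not decide whether a power of $n$ can be saved. As far as we know, the same question is open for Solymosi's planar theorem.

In the other direction, take $s=p$ in \eqref{eq_parabola} and keep the quarter of the points with the most incidences. This gives $n$ points and $n$ lines with at least $n^{6/5}/4$ incidences and no noncollinear $3$-clique, and a generic projection to the plane preserves these properties. This may be compared with the planar constructions with $n^{7/6-o(1)}$ incidences for lines \cite{SuT} and $n^{6/5-o(1)}$ for pseudo-segments \cite{SZhou}.

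\medskip

\noindent 3. Walsh \cite{Walsh} extended \eqref{guthkatz} to $\mathbb{R}^d$, with main term $m^{2/(d+1)}n^{d/(d+1)}$ and further terms that measure how the lines concentrate on varieties of lower dimension. It is natural to ask for an analog of Theorem~\ref{main2} in this setting, and we leave this open. The difficulty lies in Claim~\ref{claim_flat}: for $d\ge4$, segments in a common hyperplane need not cross.

\end{document}
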